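\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\nm}{\mathbf{n}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the monotonicity of the period of quadratic Lotka--Volterra centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chicone conjectured that the period function of a quadratic centre is monotone unless the centre is reversible. The case left open by earlier work is that of the generalised Lotka--Volterra centres with a pair of complex invariant lines. We characterise the periodic orbits of these centres in terms of the plane extremals of a weighted curvature energy. Using separated variables, we prove that the period of every generalised Lotka--Volterra centre has positive derivative, apart from the isochronous holomorphic ones, and we compute its range. This completes the non-reversible part of the conjecture.
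\end{abstract}

\maketitle

\section{Introduction}

A singular point of a planar vector field is called a \emph{centre} if it has a punctured neighbourhood filled with periodic orbits surrounding it. The largest such neighbourhood is the \emph{period annulus}, and the \emph{period function} assigns to each of its orbits the minimal period. After an affine change of coordinates and a constant rescaling of time, a quadratic system with a centre at the origin reads
\begin{equation}\label{quadratic}
\dot z=iz+Az^2+Bz\bar z+C\bar z^2\,,\qquad z=x+iy\,.
\end{equation}
As we recall in the next section, these centres form four families: the Hamiltonian ones, the reversible ones, those of codimension four, and the \emph{generalised Lotka--Volterra centres}, which are defined by $B=0$.

Reversible centres may have a non-monotone period function \cite{CD}, even with two critical points \cite{CJ}. Chicone \cite{Chicone} conjectured that they never have more than two, and that the period function is monotone in the other three families. The second assertion was proved for Hamiltonian centres by Coppel and Gavrilov \cite{CG}, and for centres of codimension four by Zhao \cite{Zhao}. For the remaining family we shall use the following normal form.

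\begin{prop}\label{normalform}
After a rotation, every generalised Lotka--Volterra centre is given by
\begin{equation}\label{LV}
\dot x=-y+\mu\,(x^2-y^2)-2\varepsilon xy\,,\qquad \dot y=x\,(1+\nu y)\,,
\end{equation}
with $\mu,\nu,\varepsilon\in\R$. In these coordinates, $4C=2\mu-\nu-2i\varepsilon$.
\end{prop}

Throughout the paper we write $\lambda=\mu(\nu-\mu)$. System \eqref{LV} has a pair of complex conjugate invariant lines when $\lambda>\varepsilon^2$, and these lines become real when $\lambda\leq\varepsilon^2$ (see \S 2).

Monotonicity for the classical predator-prey model, which has $\mu=0$, is due to Rothe \cite{Rothe}, Schaaf \cite{Schaaf} and Waldvogel \cite{Waldvogel}. Villadelprat \cite{Villadelprat} obtained it near the outer boundary of the period annulus for the generalised family, and globally in two further subfamilies. The closest result to ours is that of Long, Liu and Wang \cite{LLW}, who treated the systems without complex invariant lines. To our knowledge, the conjecture has remained open in the region $\lambda>\varepsilon^2$.

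In this region the orbits have a variational description resembling one of Montaldo and P\'ampano \cite{MP}. They identified the profile curves of biconservative surfaces with the extremals of $\int\kappa^{1/4}$. They then used the conservation law of this energy to express the closure condition through a period integral, which they showed to move monotonically between two explicit limits. The energy suited to our problem is the \emph{weighted curvature energy}
\begin{equation}\label{energy}
\mathbf{\Theta}(\gamma):=\int_\gamma e^{b\theta}\,(\kappa+m)^p\,,\qquad 0<p<1\,,\quad m>0\,,\quad b\in\R\,,
\end{equation}
acting on plane curves with tangent angle $\theta$ and signed curvature $\kappa>-m$. Our first result is the following characterisation.

\begin{thm}\label{characterisation}
Assume that $\lambda>\varepsilon^2$ and, without loss of generality, that $\mu>0$. Put
\begin{equation}\label{parameters}
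\omega=\sqrt{\lambda-\varepsilon^2}\,,\qquad p=1-\frac{\mu}{\nu}\,,\qquad m=\frac{\omega}{\nu}\,,\qquad b=\frac{\varepsilon}{\omega}\,.
\end{equation}
An arc-length parametrized plane curve with non-constant curvature $\kappa>-m$ is an extremal of \eqref{energy} if and only if $\kappa(s)=\omega\, y(s)$ for a solution $(x(s),y(s))$ of \eqref{LV} lying in the period annulus.
\end{thm}

Thus the period of an orbit is the length of one period of an extremal. The conservation law of \eqref{energy} corresponds to a first integral $H$ with separated variables, which makes sense for all values of the parameters (see \S 4). It increases from $0$ at the centre to $+\infty$ at the outer boundary. If $T(h)$ denotes the period of the orbit $\{H=h\}$, our main result reads as follows.

\begin{thm}\label{main}
Consider a generalised Lotka--Volterra centre \eqref{LV}. If $C=0$, then $T\equiv2\pi$. If $C\neq0$, then $T'(h)>0$ for every $h>0$, and $T$ maps $(0,+\infty)$ onto $(2\pi,T_\infty)$, where
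\[
T_\infty=\frac{\pi\lvert\nu\rvert}{\sqrt{\lambda-\varepsilon^2}}\quad\text{if }\lambda>\varepsilon^2\,,\qquad\qquad T_\infty=+\infty\quad\text{if }\lambda\leq\varepsilon^2\,.
\]
\end{thm}

The new case is $\lambda>\varepsilon^2$. The other one takes only a few more lines, so we include it and the proof does not depend on \cite{LLW}. Together with \cite{CG} and \cite{Zhao}, the theorem settles the second assertion of Chicone's conjecture.

\begin{cor}\label{chicone}
The period function of every non-reversible quadratic centre is monotone.
\end{cor}

The first assertion, that is, the bound on the number of critical periods of reversible centres, is not addressed here. For that problem we refer to \cite{MMV}.

\section{Quadratic Centres and Invariant Lines}

The classification of quadratic centres goes back to Dulac and Kapteyn. In the form given by \.Zo{\l}\k{a}dek \cite{Zoladek}, the origin is a centre of \eqref{quadratic} if and only if one of the following conditions holds:
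\[
\begin{array}{ll}
2A+\bar B=0 &\text{(Hamiltonian)},\\
\im(AB)=\im(\bar B^3C)=\im(A^3C)=0\qquad &\text{(reversible)},\\
A-2\bar B=\lvert C\rvert-\lvert B\rvert=0 &\text{(codimension four)},\\
B=0 &\text{(generalised Lotka--Volterra)}.
\end{array}
\]
Besides this list, the only results on quadratic centres that we use are the following ones. They are needed just for Corollary \ref{chicone}.

\begin{thm}[\cite{CG,Zhao}]\label{known}
The period function of a quadratic centre which is Hamiltonian or of codimension four is monotone.
\end{thm}

\subsection{The Normal Form}
Let us check Proposition \ref{normalform}. The condition $B=0$ is invariant under rotations. It says that both components of the quadratic part $V$ of the vector field are linear combinations of $x^2-y^2$ and $xy$. The cubic form $\langle v,V(v)\rangle$ is odd, so it vanishes at some unit vector, which we rotate to $(0,1)$. Then the coefficient of $y^2$ in $\dot y$ is zero, and hence so is that of $x^2$. This gives \eqref{LV}. The value of $C$ follows from $x^2-y^2=(z^2+\bar z^2)/2$ and $xy=(z^2-\bar z^2)/(4i)$.

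The change $(x,y)\mapsto(-x,-y)$ reverses the signs of $\mu$, $\nu$ and $\varepsilon$ and preserves $\lambda$. Therefore, whenever $\lambda>0$, we may and shall assume that $0<\mu<\nu$.

\subsection{Invariant Lines}
The set $1+\nu y=0$ is invariant under \eqref{LV}. Moreover, the polynomial
\[
\mathcal{C}=(1+\mu y)^2+2\varepsilon x\,(1+\mu y)+\lambda x^2
\]
satisfies $\dot{\mathcal{C}}=2(\mu x-\varepsilon y)\,\mathcal{C}$. If $\lambda\leq\varepsilon^2$, it is a product of two real factors of degree at most one. If $\lambda>\varepsilon^2$, the conic $\mathcal{C}=0$ consists of two complex conjugate lines.

\section{Weighted Curvature Energy}

Let $\gamma(s)$ be an arc-length parametrized plane curve, with unit tangent $\tg=(\cos\theta,\sin\theta)$, unit normal $\nm=(-\sin\theta,\cos\theta)$ and curvature $\kappa=\theta_s>-m$. We call $\gamma$ an \emph{extremal} of \eqref{energy} if it is critical for all compactly supported variations. Rotating the curve, or adding a multiple of $2\pi$ to $\theta$, multiplies $\mathbf{\Theta}$ by a positive constant, so neither operation affects this notion.

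For a variation with field $W$, we have
\[
\delta(ds)=\langle W_s,\tg\rangle\,ds\,,\qquad \delta\theta=\langle W_s,\nm\rangle\,,\qquad \delta\kappa=(\delta\theta)_s-\kappa\langle W_s,\tg\rangle\,.
\]
Write $F(\theta,\kappa)=e^{b\theta}(\kappa+m)^p$. One integration by parts gives
\[
\delta\mathbf{\Theta}=\int_\gamma\langle\mathcal{J},W_s\rangle\,,\qquad
\mathcal{J}=(F-\kappa F_\kappa)\,\tg+\big(F_\theta-(F_\kappa)_s\big)\,\nm\,.
\]
Hence $\gamma$ is an extremal if and only if $\mathcal{J}$ is a constant vector. This is the counterpart of the Killing field along an extremal used in \cite{LS} and \cite{MP}. Explicitly, $\mathcal{J}=\Phi\,(\tg+\Psi\,\nm)$, where
\[
\Phi=e^{b\theta}(\kappa+m)^{p-1}\big((1-p)\kappa+m\big)>0\,,\qquad
\Psi=b+\frac{p(1-p)\,\kappa_s}{(\kappa+m)\big((1-p)\kappa+m\big)}\,.
\]

\begin{prop}\label{EL}
A curve is an extremal of \eqref{energy} if and only if, after a rotation, its tangent angle can be chosen in $(-\pi/2,\pi/2)$ and
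\begin{equation}\label{thetakappa}
\theta_s=\kappa\,,\qquad \kappa_s=-\frac{(\kappa+m)\big((1-p)\kappa+m\big)}{p(1-p)}\,(\tan\theta+b)\,.
\end{equation}
In that case there is a constant $d>0$ such that
\begin{equation}\label{firstintegral}
\frac{e^{b\theta}}{\cos\theta}\,(\kappa+m)^{p-1}\big((1-p)\kappa+m\big)=d\,.
\end{equation}
\end{prop}

\begin{proof}
If $\mathcal{J}$ is constant, it is non-zero because $\Phi>0$. After a rotation, $\mathcal{J}=(d,0)$ with $d>0$. Then $\Phi=d\cos\theta$ and $\Phi\Psi=-d\sin\theta$. The first identity is \eqref{firstintegral} and shows that $\cos\theta>0$. The quotient of the two is $\Psi=-\tan\theta$, which is the second equation in \eqref{thetakappa}.

Conversely, if $\Psi=-\tan\theta$, then $\mathcal{J}=(\Phi/\cos\theta,0)$. Since
\[
(\log\Phi)_s=\kappa\Psi=-\kappa\tan\theta=(\log\cos\theta)_s\,,
\]
this vector is constant.
\end{proof}

\section{Characterisation of Periodic Orbits as Extremals}

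The slope of the extremals will turn out to be an affine function of
\[
X=\frac{x}{1+\mu y}\,.
\]
For the moment, let $\mu$, $\nu$ and $\varepsilon$ be arbitrary. Since $\dot x=-y(1+\mu y)+\mu x^2-2\varepsilon xy$, we get
\[
\dot X=-y-2\varepsilon Xy+\mu X^2(1+\mu y)-\mu X^2(1+\nu y)\,.
\]
Therefore, where $1+\mu y\neq0$, system \eqref{LV} is equivalent to
\begin{equation}\label{separated}
\dot X=-y\,Q_1(X)\,,\qquad \dot y=X\,Q_2(y)\,,
\end{equation}
with
\[
Q_1(X)=1+2\varepsilon X+\lambda X^2\,,\qquad Q_2(y)=(1+\mu y)(1+\nu y)\,.
\]
Let $I_j$ be the connected component of $\{Q_j>0\}$ which contains $0$, and define
\begin{equation}\label{H}
U_j(v)=\int_0^v\frac{w\,dw}{Q_j(w)}\quad (v\in I_j)\,,\qquad\quad H=U_1(X)+U_2(y)\,.
\end{equation}

\begin{prop}\label{annulus}
In the coordinates $(X,y)$, the period annulus of \eqref{LV} is the rectangle $I_1\times I_2$ with the origin removed. Its orbits are the level sets $\{H=h\}$, $0<h<+\infty$.
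\end{prop}

\begin{proof}
By \eqref{separated}, $H$ is a first integral. The function $U_j$ decreases for $v<0$ and increases for $v>0$. It tends to $+\infty$ at both ends of $I_j$: a finite end is a root of $Q_j$, and at an infinite end we use $\deg Q_j\leq2$. Hence each set $\{H=h\}$ is a closed curve around the origin without singular points, that is, a periodic orbit.

Since $1+\mu y>0$ on $I_2$, the rectangle corresponds diffeomorphically to a region of the $(x,y)$-plane which is an intersection of finitely many open half-planes. The boundary of this region, if non-empty, is invariant and polygonal, so it contains no periodic orbit. Thus the period annulus cannot be larger.
\end{proof}

\subsection{Proof of Theorem \ref{characterisation}}
Here $0<\mu<\nu$, $I_1=\R$ and $I_2=(-1/\nu,+\infty)$. Define
\[
\tan\theta=-\frac{\lambda X+\varepsilon}{\omega}\,,\qquad \kappa=\omega y\,.
\]
This is a diffeomorphism from $I_1\times I_2$ onto $\{\lvert\theta\rvert<\pi/2,\ \kappa>-m\}$. From \eqref{parameters} we obtain
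\[
Q_1=\frac{\omega^2}{\lambda\cos^2\theta}\,,\qquad X=-\frac{\omega}{\lambda}(\tan\theta+b)\,,\qquad Q_2=\frac{(\kappa+m)\big((1-p)\kappa+m\big)}{m^2}\,,
\]
and $\lambda m^2=p(1-p)\,\omega^2$. The first equation of \eqref{separated} then becomes $\dot\theta=\kappa$, and the second one becomes the second equation of \eqref{thetakappa}. A plane curve is determined by its curvature up to rigid motions, so the result follows from Propositions \ref{EL} and \ref{annulus}. \hfill$\square$

\begin{rem}
In these variables, the left hand side of \eqref{firstintegral} is a constant multiple of $e^{\lambda H}$. Thus $H$ is the conservation law of $\mathbf{\Theta}$. For $b=0$, energies of the form \eqref{energy} describe the profile curves of rotational linear Weingarten surfaces of $\R^3$, see \cite{LP}. The condition $C=0$ means $b=0$ and $p=1/2$, and then the extremals are the meridians of Delaunay's unduloids. The isochronicity of this centre is the classical fact that the length of one period of these meridians depends only on the mean curvature.
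\end{rem}

\section{The Period Function of Lotka--Volterra Centres}

In this section we write the period as a convolution and deduce the main theorem. Convolutions and Laplace transforms are always taken on the half-line:
\[
(\varphi*\psi)(h)=\int_0^h\varphi(u)\,\psi(h-u)\,du\,,\qquad \widehat\varphi(\sigma)=\int_0^\infty e^{-\sigma u}\varphi(u)\,du\quad(\sigma>0)\,.
\]

Let $Q(v)=1+a_1v+a_2v^2$ be a real polynomial, and define $I$ and $U$ as in \eqref{H}. For $u>0$, let $v_-(u)<0<v_+(u)$ be the two solutions of $U(v)=u$. We put
\[
f(\xi)=\xi^3+a_1\xi^2+a_2\xi\,,\qquad \xi_\pm=\frac{1}{v_\pm}\,,\qquad D_f=\xi_+-\xi_->0\,.
\]
The substitution $w=1/\eta$ in the definition of $U$ gives
\begin{equation}\label{xi}
u=\int_{\xi_\pm(u)}^{\pm\infty}\frac{d\eta}{f(\eta)}\,,\qquad\text{so that}\qquad \xi_\pm'=-f(\xi_\pm)\,.
\end{equation}
Here $\xi_+$ decreases from $+\infty$ to the largest real root of $f$, while $\xi_-$ increases from $-\infty$ to the smallest one. It follows from \eqref{xi} that $D_f$ does not change when $f$ is translated so as to bring another real root to the origin. Nor does it change when $f(\xi)$ is replaced by $-f(-\xi)$.

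Near $u=0$ we have $v_\pm=\phi(\pm\sqrt u)$, with $\phi$ analytic, $\phi(0)=0$ and $\phi'(0)=\sqrt2$. Hence $\sqrt u\,D_f(u)$ is an even analytic function of $\sqrt u$. In other words, it is analytic in $u$ up to $u=0$, where it equals $\sqrt2$. Finally, $du=v\,dv/Q(v)$ yields
\begin{equation}\label{laplace}
\widehat D_f(\sigma)=\int_I e^{-\sigma U(v)}\,\frac{dv}{Q(v)}\,.
\end{equation}

For $f=\xi^3+c\,\xi$ we write $K_c$ instead of $D_f$. Explicitly,
\[
K_c(u)=2\sqrt{\frac{c}{e^{2cu}-1}}\quad(c\neq0)\,,\qquad K_0(u)=\sqrt{\frac2u}\,.
\]
The cubics associated with $Q_1$ and $Q_2$ are
\[
f_1=\xi\,(\xi^2+2\varepsilon\xi+\lambda)\,,\qquad f_2=\xi\,(\xi+\mu)(\xi+\nu)\,.
\]

\begin{prop}\label{convolution}
The period function of \eqref{LV} is $T=D_{f_1}*D_{f_2}$.
\end{prop}

\begin{proof}
The coordinate axes cut the orbit $\{H=h\}$ into four arcs. On each of them $u=U_1(X)$ runs monotonically through $(0,h)$, with $\lvert\dot u\rvert=\lvert Xy\rvert$ and $U_2(y)=h-u$. The sum of $1/\lvert Xy\rvert$ over the four arcs is $D_{f_1}(u)\,D_{f_2}(h-u)$.
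\end{proof}

Formulas of this kind, and their Laplace transforms, were used by Rothe \cite{Rothe} for the classical Lotka--Volterra system. For other criteria based on separated variables, see \cite{Schaaf,VZ,LLW}. We shall compare each factor of $T$ with one of the functions $K_c$ by means of the following technical lemma, whose proof is postponed to \S 6.

\begin{lem}\label{lemma}
Let $f$ be a cubic as above.
\begin{enumerate}
\item[(i)] Suppose that the roots $r_1\leq r_2\leq r_3$ of $f$ are real, and put $\alpha=r_2-r_1$, $\beta=r_3-r_2$. Then
\[
D_f=K_0+\rho*K_0\,,
\]
where $\rho$ is continuous on $[0,+\infty)$. If $\alpha=\beta=0$, then $\rho\equiv0$. Otherwise, $\rho>0$ on $(0,+\infty)$ and $\int_0^\infty\rho=+\infty$.
\item[(ii)] If, in addition, $\alpha\beta>0$, then
\[
D_f=K_{-\alpha\beta}+\tilde\rho*K_{-\alpha\beta}\,,
\]
where $\tilde\rho$ is continuous on $[0,+\infty)$. If $\alpha=\beta$, then $\tilde\rho\equiv0$. Otherwise, $\tilde\rho>0$ on $(0,+\infty)$.
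\item[(iii)] If $f=\xi\,(\xi^2+2\varepsilon\xi+\lambda)$ with $\lambda>\varepsilon^2>0$, then $D_f/K_\lambda$ has positive derivative on $(0,+\infty)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{main}}
Assume first that $\lambda\leq\varepsilon^2$. Then $f_1$ and $f_2$ have only real roots. Let $\rho_1$ and $\rho_2$ be the functions given by Lemma \ref{lemma}(i). Since $K_0*K_0\equiv2\pi$, Proposition \ref{convolution} gives
\[
T(h)=2\pi+2\pi\int_0^h\big(\rho_1+\rho_2+\rho_1*\rho_2\big)\,du\,.
\]
If $C=0$, then $\varepsilon=0$ and $\nu=2\mu$, so that $\mu^2=\lambda\leq0$. The system is then linear and $T\equiv2\pi$. If $C\neq0$, at least one of the two cubics is different from $\xi^3$. Hence $T'>0$, and $T$ increases from $2\pi$ to $+\infty$.

Assume now that $\lambda>\varepsilon^2$, with $0<\mu<\nu$. The gaps between the roots of $f_2$ are $\alpha=\nu-\mu$ and $\beta=\mu$, and their product is exactly $\lambda$. By Lemma \ref{lemma}(ii),
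\begin{equation}\label{TT0}
T=T_0+\tilde\rho*T_0\,,\qquad\text{where}\quad T_0=D_{f_1}*K_{-\lambda}\,.
\end{equation}
Put $R=D_{f_1}/K_\lambda$. This function is analytic on $[0,+\infty)$ and $R(0)=1$. In the integral defining $T_0(h)$, we set $N=e^{2\lambda h}-1$ and substitute
\[
u=u(h,\chi)=\frac{1}{2\lambda}\log\frac{1+N}{1+N\cos^2\chi}\,,\qquad 0<\chi<\frac\pi2\,.
\]
Then
\[
e^{2\lambda u}-1=\frac{N\sin^2\chi}{1+N\cos^2\chi}\,,\quad 1-e^{-2\lambda(h-u)}=\frac{N\cos^2\chi}{1+N\cos^2\chi}\,,\quad du=\frac{N\sin\chi\cos\chi}{\lambda\,(1+N\cos^2\chi)}\,d\chi\,.
\]
It follows that $K_\lambda(u)\,K_{-\lambda}(h-u)\,du=4\,d\chi$, and so
\[
T_0(h)=4\int_0^{\pi/2}R\big(u(h,\chi)\big)\,d\chi\,,\qquad\text{with}\quad\frac{\partial u}{\partial h}=\frac{\sin^2\chi}{1+N\cos^2\chi}>0\,.
\]
In particular, $T_0$ is of class $C^1$ on $[0,+\infty)$ and $T_0(0)=2\pi$. If $\varepsilon=0$, then $R\equiv1$ and $T_0\equiv2\pi$. If $\varepsilon\neq0$, Lemma \ref{lemma}(iii) shows that $T_0'(h)>0$ for $h>0$.

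Differentiating \eqref{TT0}, we arrive at
\[
T'=T_0'+2\pi\tilde\rho+\tilde\rho*T_0'\,.
\]
The three terms are non-negative. The first one is positive if $\varepsilon\neq0$, the second one is positive if $\nu\neq2\mu$, and all of them vanish if $\varepsilon=0$ and $\nu=2\mu$. By Proposition \ref{normalform}, this means that $T'>0$ if $C\neq0$, while $T\equiv2\pi$ if $C=0$.

It remains to compute the limits. By \eqref{TT0}, $T(h)\to2\pi$ as $h\to0$. Since $T$ is monotone, its limit at infinity is the limit of $\sigma\widehat T(\sigma)=\widehat D_{f_1}(\sigma)\cdot\sigma\widehat D_{f_2}(\sigma)$ as $\sigma\to0$. By \eqref{laplace}, the first factor tends to $\int_\R dX/Q_1=\pi/\omega$. The second one tends to $\nu$, because $D_{f_2}$ decreases to the distance between the extreme roots of $f_2$. Therefore $T_\infty=\pi\nu/\omega$. \hfill$\square$

\medskip

Corollary \ref{chicone} follows from Theorems \ref{main} and \ref{known} and the classification recalled in \S 2.

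\begin{rem}
When all the roots are real, each factor of $T$ contributes to the growth of the period, and no relation between $Q_1$ and $Q_2$ is needed. This is no longer so for complex lines. For instance, $K_\lambda/K_0$ is decreasing when $\lambda>0$, and hence so is $K_\lambda*K_0$. The loss is compensated by the second factor through the identity $\alpha\beta=\lambda$, and the compensation is exact for the isochronous centre.
\end{rem}

\section{Proof of Lemma \ref{lemma}}

We treat the three statements in turn. The first two rely on Binet's formula \cite[\S 12.31]{WW}, according to which, for $z>0$,
\[
\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z}\exp\int_0^\infty\left(\frac{1}{e^t-1}-\frac1t+\frac12\right)\frac{e^{-zt}}{t}\,dt\,.
\]
Integral representations of this type are the usual way of proving that a quotient of gamma functions is completely monotone, see for instance \cite{KP}.

For $c>0$ define
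\[
g_c(u)=\frac{1}{2u}\left(\coth\frac{cu}{2}-\frac{2}{cu}\right),\qquad g_c(0)=\frac{c}{12}\,,
\]
and put $g_0\equiv0$. The function $g_c(u)$ is continuous in $(c,u)\in[0,+\infty)^2$ and bounded in $u$. It is strictly increasing in $c$, because $\coth t-1/t$ has derivative $t^{-2}-\sinh^{-2}t>0$. Moreover, $u\,g_c(u)\to1/2$ as $u\to+\infty$ when $c>0$. The change $t=cu$ turns Binet's formula into
\begin{equation}\label{binet}
\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z}\exp\widehat g_c(\sigma)\,,\qquad z=\sigma/c\,.
\end{equation}

Given a bounded continuous function $G\geq0$ on $[0,+\infty)$, set
\[
\rho_G=\sum_{n\geq1}\frac{G^{*n}}{n!}\,,
\]
where $G^{*n}$ is the $n$-fold convolution. Since $G^{*n}(u)\leq(\sup_{[0,u]}G)^n\,u^{n-1}/(n-1)!$, the series converges locally uniformly. Thus $\rho_G$ is continuous, and it depends continuously on $G$ for locally uniform convergence. By positivity,
\begin{equation}\label{exp}
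\rho_G\geq G\,,\qquad 1+\widehat{\rho_G}=\exp\widehat G\,.
\end{equation}

\subsection{Part (i)}
After a translation, $f=\xi(\xi+\alpha)(\xi-\beta)$ and $Q(v)=(1+\alpha v)(1-\beta v)$. Suppose first that $\alpha,\beta>0$, and put
\[
z_1=\frac{\sigma}{\alpha(\alpha+\beta)}\,,\qquad z_2=\frac{\sigma}{\beta(\alpha+\beta)}\,,\qquad\text{so that}\quad z_1+z_2=\frac{\sigma}{\alpha\beta}\,.
\]
Integrating $v/Q(v)$ we find $e^{-\sigma U}=(1+\alpha v)^{z_1}(1-\beta v)^{z_2}$ on $I=(-1/\alpha,1/\beta)$. The variable $t=\beta(1+\alpha v)/(\alpha+\beta)$ runs through $(0,1)$ and satisfies
\[
1+\alpha v=\frac{z_1+z_2}{z_1}\,t\,,\qquad 1-\beta v=\frac{z_1+z_2}{z_2}\,(1-t)\,,\qquad \frac{dv}{Q}=\frac{dt}{(\alpha+\beta)\,t(1-t)}\,.
\]
Hence \eqref{laplace} is an Euler beta integral, and
\[
\widehat D_f(\sigma)=\frac{1}{\alpha+\beta}\,\frac{(z_1+z_2)^{z_1+z_2}}{z_1^{z_1}z_2^{z_2}}\,\frac{\Gamma(z_1)\Gamma(z_2)}{\Gamma(z_1+z_2)}\,.
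\]
We apply \eqref{binet} to the three gamma functions and use $1/z_1+1/z_2=(\alpha+\beta)^2/\sigma$. This gives
\begin{equation}\label{transform}
\widehat D_f(\sigma)=\sqrt{\frac{2\pi}{\sigma}}\,\exp\widehat G(\sigma)\,,\qquad G=g_{\alpha(\alpha+\beta)}+g_{\beta(\alpha+\beta)}-g_{\alpha\beta}\,.
\end{equation}
Note that $G\geq0$, since $\alpha(\alpha+\beta)\geq\alpha\beta$. As $\widehat K_0=\sqrt{2\pi/\sigma}$, formula \eqref{exp} and the injectivity of the Laplace transform yield
\[
D_f=K_0+\rho_G*K_0\,.
\]
For fixed $u>0$, both sides are continuous in $(\alpha,\beta)\in[0,+\infty)^2$; for the left hand side this follows from the implicit function theorem applied to $U(v)=u$. Therefore the identity also holds when $\alpha\beta=0$, and we take $\rho=\rho_G$.

If $\alpha=\beta=0$, then $G\equiv0$ and $\rho\equiv0$. Otherwise, by symmetry, we may suppose that $\beta>0$. Then $\rho\geq G\geq g_{\beta(\alpha+\beta)}$, and the last function is positive and not integrable at infinity.

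\subsection{Part (ii)}
Both gaps of the cubic $\xi^3-\alpha\beta\,\xi$ equal $\sqrt{\alpha\beta}$. Applying \eqref{transform} to this cubic and to $f$, we obtain
\[
\widehat D_f=\widehat K_{-\alpha\beta}\,\exp\widehat{E}\,,\qquad E=g_{\alpha(\alpha+\beta)}+g_{\beta(\alpha+\beta)}-2\,g_{2\alpha\beta}\,.
\]
Fix $u>0$. For $w>0$ and $t=u/(2w)$ we have
\[
\frac{\partial}{\partial w}\,g_{1/w}(u)=\frac{1}{u^2}\left(\frac{t^2}{\sinh^2t}-1\right),
\]
which is strictly increasing in $w$. Thus $w\mapsto g_{1/w}(u)$ is strictly convex. On the other hand,
\[
\frac12\left(\frac{1}{\alpha(\alpha+\beta)}+\frac{1}{\beta(\alpha+\beta)}\right)=\frac{1}{2\alpha\beta}\,.
\]
It follows that $E>0$ on $(0,+\infty)$ if $\alpha\neq\beta$, while $E\equiv0$ if $\alpha=\beta$. By \eqref{exp}, the function $\tilde\rho=\rho_E$ has the required properties.

\subsection{Part (iii)}
In this last part we work directly with the differential equation \eqref{xi}. Replacing $f(\xi)$ by $-f(-\xi)$ if necessary, we may assume that $\varepsilon>0$. Write $f(\xi)=\xi\,a(\xi)$, where $a(\xi)=\xi^2+2\varepsilon\xi+\lambda$ is positive on $\R$, and put
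\[
S=\xi_++\xi_-\,,\qquad P=-\xi_+\xi_->0\,.
\]
For $v>0$ we have $Q(v)>Q(-v)>0$, and therefore $U(v)<U(-v)$. This implies $v_+>\lvert v_-\rvert$, that is,
\begin{equation}\label{sign}
S<0\,.
\end{equation}

From $\xi_\pm'=-f(\xi_\pm)$ we compute
\begin{align*}
M:=-\frac{D_f'}{D_f}&=\frac{f(\xi_+)-f(\xi_-)}{\xi_+-\xi_-}=a(S)+P>0\,,\\
S'&=-f(\xi_+)-f(\xi_-)=-S\,a(S)-(3S+4\varepsilon)P\,,\\
P'&=-P\big(a(\xi_+)+a(\xi_-)\big)=-P\big(a(S)+2P+\lambda\big)\,.
\end{align*}
Now $M'=2(S+\varepsilon)S'+P'$ and $M-\lambda=S^2+2\varepsilon S+P$. In the combination $M'+2M(M-\lambda)$ the terms in $P^2$ cancel, and what remains is
\begin{equation}\label{riccati}
M'+2M(M-\lambda)=2\varepsilon S\,a(S)-P\,\big(3S^2+8\varepsilon S+8\varepsilon^2\big)\,.
\end{equation}
The quadratic form $3S^2+8\varepsilon S+8\varepsilon^2$ is positive definite. Together with \eqref{sign}, this shows that the right hand side of \eqref{riccati} is negative. Dividing by $M^2$, we get
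\[
\left(\frac1M\right)'+\frac{2\lambda}{M}>2\,.
\]
Since $M>P\to+\infty$ as $u\to0$, integration from $u=0$ gives $1/M>(1-e^{-2\lambda u})/\lambda$. Consequently, for every $u>0$,
\[
\left(\log\frac{D_f}{K_\lambda}\right)'=\frac{\lambda}{1-e^{-2\lambda u}}-M>0\,.
\]
This proves (iii) and completes the proof of Lemma \ref{lemma}. \hfill$\square$

\end{document}
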